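\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}{Example}

\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\MM{\mathbb M}
\newcommand\DD{\mathbb D}
\newcommand\Bc{\mathcal B}
\newcommand\Fc{\mathcal F}
\newcommand\Gc{\mathcal G}
\newcommand\Mc{\mathcal M}
\newcommand\Oc{\mathcal O}
\newcommand\Qc{\mathcal Q}
\newcommand\Uc{\mathcal U}
\newcommand\Vc{\mathcal V}
\newcommand\Fk{\mathfrak F}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\reg{reg}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\DR{DR}
\DeclareMathOperator\Sing{Sing}

\begin{document}

\title[Orthogonal projection as an eigenvalue problem of minimal size]
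{Cohen--Macaulay modules on normal congruences and orthogonal projection
as an eigenvalue problem of minimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth affine variety of dimension $n$, in general position with
respect to the metric, and let $\delta$ be its Euclidean distance degree. We
prove that there are commuting $\delta\times\delta$ matrices, with entries
polynomial of degree at most $2n+1$ in a point $p$, whose joint eigenvalues are
exactly the orthogonal projections of $p$ onto $X$, for every $p$. The bound
involves neither the degree nor the codimension of $X$. The result extends to
finite parameterizations and to singular varieties. It comes from a
Cohen--Macaulay module of regularity at most $2n$ on the normal congruence, which
we construct with Hodge modules. The same module gives elimination matrices that
are linear in $p$, with no hypothesis on the base locus. For general
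tensor-product surfaces we obtain commuting matrices that are both linear and of
size $\delta$, for instance $94\times 94$ for a rational bicubic. Such matrices do
not exist for a general ellipsoid in $\CC^N$, $N\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

Finding the point of a model that is closest to a given point is a basic task in
geometric design and in data fitting. If the model is the image of a map
$\phi:U\to\CC^N$, where $U$ is an algebraic variety of dimension $n$, one looks
for the critical points of
$$D_p=\sum_{i=1}^N(\phi_i-p_i)^2 .$$
Their images are the orthogonal projections of $p$. For a subvariety and a general
$p$, their number is the Euclidean distance (ED) degree \cite{DHOST}. This number
has been studied through Chern classes \cite{CT}, through characteristic cycles
\cite{MRW} and by computer \cite{HR}. It is a lower bound for the size of an
eigenvalue problem that returns all the projections. We ask whether this bound is
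attained by a \emph{universal} eigenvalue problem, that is, one that is built once
for the model, depends on $p$ through polynomials of low degree, and is valid at
every $p$.

Botbol, Bus\'e, Chardin and Yildirim \cite{BBCY}, after earlier work with moving
surfaces \cite{TJD}, constructed universal matrices for general triangular and
tensor-product surfaces in three-space. They regard the projections of $p$ as a
fiber of the congruence of normal lines, and represent it by the cokernel of a
matrix of syzygies that is linear in $p$. For a rational bicubic, whose ED degree
is $94$, the matrix has size $357\times340$. An eigenvalue problem is extracted
from it at each $p$ by a numerical rank computation, and ghost solutions must be
discarded. The proofs need hypotheses on the base locus of the congruence, and
the threshold degree grows with the degree of the surface. Syzygy matrices in the
presence of base points remain an active subject; see \cite{CW}.

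When the critical points form a finite flat family over the space of points $p$,
the Quillen--Suslin theorem yields polynomial multiplication matrices of minimal
size. However, the general degree bounds \cite{FG} are high powers of the degree of
the input. In special situations much more is known. Douai \cite{Do} obtains
polynomial multiplication matrices, compatible with the Newton filtration, for
subdiagram deformations of a convenient nondegenerate Laurent polynomial. Sabbah
\cite{Sab} shows that the spectrum of a tame polynomial lies in an interval that
depends only on the dimension. These results suggested the degree bound below.

\medskip

Our main result, Theorem \ref{thm:commuting}, answers the question in all
dimensions and codimensions, and without assuming rationality. For a smooth
variety in general position, the projections of $p$ are the joint eigenvalues of
commuting matrices whose size is the ED degree and whose entries have degree at
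most $2n+1$ in $p$. There are no denominators, no exceptional points $p$ and no
ghost solutions. General position means that the projections grow at most linearly
with $p$, and it holds after a general linear change of coordinates. The theorem
also covers singular varieties. There the size can exceed the ED degree, because
projections onto some singular strata are computed too. As a consequence, the ED
polynomial \cite{OS} of a smooth variety in general position is a characteristic
polynomial, as it is for singular values, and its determinantal complexity is
linear in its degree when $N$ is fixed.

Theorem \ref{thm:linear} drops the general position hypothesis. It gives
elimination matrices that are linear in $p$, for any variety and any base locus,
with threshold degree $2n$. Theorem \ref{thm:surfaces} returns to the surfaces of
\cite{BBCY}. For tensor-product surfaces it gives commuting matrices that are
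linear in $p$ and of minimal size. Proposition \ref{prop:ellipsoid} shows that one
cannot have both properties in general when $n\geq3$.

The first two theorems come from replacing the symmetric algebra of \cite{BBCY} by
a module on the congruence that is Cohen--Macaulay and has regularity at most $2n$
(Theorem \ref{thm:module}). We obtain it by specializing a Hodge module at
infinity. The inputs are Saito's theory \cite{Sa88,Sa90}, in particular his
Cohen--Macaulay theorem, and an acyclicity theorem of Chen and Dirks \cite{CD}.
The proof for surfaces is more elementary. It uses the link between Ulrich sheaves
and linear matrices \cite{ES}, and adapts the pull-back construction of Ulrich
bundles on scrolls \cite{FLP,Ho} to a logarithmic compactification of the critical
equations.

\medskip

Section \ref{sec:congruence} describes the normal congruence and its base locus.
Section \ref{sec:main} states the main results and derives the first two from
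Theorem \ref{thm:module}, which is proved in Section \ref{sec:proof}. Section
\ref{sec:lin} deals with commuting linear matrices. Section \ref{sec:comp} turns
the construction for tensor-product surfaces into an algorithm.

\section{Congruence of normal spaces to an algebraic variety}\label{sec:congruence}

Throughout, $U$ is an irreducible complex variety of dimension $n$, the morphism
$\phi:U\to\CC^N$ is finite, $N\geq1$, and $X=\phi(U)$. The main case is the
inclusion of a closed subvariety. We identify the cotangent bundle of $\CC^N$ with
$\CC^{2N}$, with coordinates $(x,\xi)$, and we write $x\cdot\xi=\sum x_i\xi_i$.

\subsection{Congruences of normal spaces}

For an irreducible $W\subset\CC^N$, let $\Lambda_W$ be the closure of the set of
pairs $(x,\xi)$ such that $x$ is a smooth point of $W$ and $\xi$ is orthogonal to
$T_xW$. It has dimension $N$.

Let $M=\phi_*\mathrm{IC}_U$ be the direct image of the intersection complex Hodge
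module of $U$. We view it as a module over the Weyl algebra with its Hodge
filtration $F$, and we set
$$\Gc=\gr^FM .$$
This is a finitely generated $\CC[x,\xi]$-module. Its cycle is the characteristic
cycle $\sum_W m_W[\Lambda_W]$ of $M$, where the $W$ are subvarieties of $X$. When
$U$ is smooth, $\Gc$ has an elementary description.

\begin{lem}\label{lem:smooth}
Suppose that $U$ is smooth, and let $Z\subset U\times\CC^N$ be the subscheme
defined by $\sum\xi_i\,d\phi_i=0$. Then $Z$ is a local complete intersection of
pure dimension $N$, and $\Gc\simeq\Gamma(Z,\Omega^n_U\otimes\Oc_Z)$, with $x_i$
acting as $\phi_i$. In particular, for all $p\in\CC^N$,
$$\Gc/(x+\xi-p)\Gc\simeq\Omega^n(U)/\bigl(dD_p\wedge\Omega^{n-1}(U)\bigr).$$
\end{lem}

\begin{proof}
The locus where $d\phi$ has rank $r$ has an image of dimension at most $r$, by
generic smoothness. Since $\phi$ is finite, the locus itself has dimension at most
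$r$, so the part of $Z$ above it has dimension at most $N$. As $Z$ is locally
defined by $n$ equations, the first claim follows. Hence the Koszul complex
$(\Omega^\bullet(U)[\xi],\sum\xi_i\,d\phi_i\wedge)$ has cohomology only in degree
$n$. Up to sign, it is the associated graded of the filtered complex
$(\Omega^\bullet(U)[\partial_1,\dots,\partial_N],\,d-\sum\partial_i\,d\phi_i\wedge)$
that computes the direct image $(M,F)$. So its top cohomology is $\Gc$. The last
formula follows by substituting $\xi=p-\phi$.
\end{proof}

\begin{defn}
The \emph{normal congruence} of $\phi$ is the map $\Psi(x,\xi)=x+\xi$ on the
support $\Lambda$ of $\Gc$. We set
$$\Fk_p=\{x\in\CC^N:(x,p-x)\in\Lambda\},\qquad
\delta=\sum_Wm_W\deg\Lambda_W .$$
The multiplicity $m_p(x)$ of an isolated point $x\in\Fk_p$ is the length of
$\Gc/(x+\xi-p)\Gc$ at that point.
\end{defn}

If $U$ is smooth, Lemma \ref{lem:smooth} says that $\Fk_p$ is exactly the set of
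orthogonal projections of $p$, and that $m_p(x)$ is the sum of the Milnor numbers
of $D_p$ at the points of $\phi^{-1}(x)$. For singular $U$, the same description
holds outside $\phi(\Sing U)$. The remaining components of $\Lambda$ are
$\Lambda_W$ for certain $W\subset\phi(\Sing U)$. If $U$ has isolated singularities,
for instance if it is the normalization of a surface, these components only add
fixed points to the fibers.

\subsection{Homogenization and base locus}

Let $S=\CC[t,x,\xi]$ have its standard grading, and let $\overline\Lambda$ be the
closure of $\Lambda$ in $\PP^{2N}$. Then $\Psi$ extends to the linear projection
$$\overline\Lambda\dashrightarrow\PP^N,\qquad (t:x:\xi)\mapsto(t:x+\xi),$$
whose \emph{base locus} is $\Bc=\overline\Lambda\cap\{t=0,\ x+\xi=0\}$. This
compactification differs from the one in \cite{BBCY}, where a general surface
usually has a curve of base points.

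\begin{lem}\label{lem:base}
The base locus has the following properties.
\begin{itemize}
\item[(a)] It is empty if and only if there is a constant $C$ such that
$\|x\|\leq C(1+\|p\|)$ for all $p\in\CC^N$ and $x\in\Fk_p$, where $\|\cdot\|$ is
the Hermitian norm.
\item[(b)] For general $g\in GL_N$, the map $g\circ\phi$ has empty base locus, and
it has the same $\delta$ as $\phi$.
\item[(c)] The map $(0:x:\xi)\mapsto(0:x)$ sends $\Bc$ injectively into the
intersection of $\overline X\subset\PP^N$ with the absolute quadric
$\{t=x\cdot x=0\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The Zariski and Euclidean closures of $\Lambda$ agree. So $\Bc\neq\emptyset$
if and only if $(1+\|x+\xi\|)/\|x\|$ tends to $0$ along some sequence in $\Lambda$.

(b) Replacing $\phi$ by $g\circ\phi$ transforms the characteristic cycle by
$(x,\xi)\mapsto(gx,g^{-T}\xi)$. This preserves $\delta$. The new base points
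correspond to the points of $\overline\Lambda\cap\{t=0\}$ with $g^Tgx=-\xi$. For a
fixed $(x,\xi)\neq0$, the set of symmetric matrices $A$ with $Ax=-\xi$ is empty or
has codimension $N$. Since $\overline\Lambda\cap\{t=0\}$ has dimension $N-1$, a
general $A=g^Tg$ lies in none of these sets.

(c) Let $(0:a:-a)\in\Bc$. It is the limit of an arc of Laurent series
$(x(s),\xi(s))$ in some $\Lambda_W$, lying above the smooth locus of $W$. Thus
$x(s)=s^{-m}(a+O(s))$ and $\xi(s)=s^{-m}(-a+O(s))$ with $m>0$. Hence
$(0:a)\in\overline X$, and the leading term of $\xi(s)\cdot x'(s)=0$ gives
$a\cdot a=0$.
\end{proof}

If $\Bc$ is empty, the projection is a finite morphism. If moreover $\phi$ is the
inclusion of a smooth subvariety $X$, then $\Lambda$ is the normal bundle of $X$,
a general fiber consists of $\delta$ reduced points, and $\delta$ is the ED degree
of $X$. For a smooth subvariety in any position, $\delta$ is therefore the ED
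degree with respect to a general metric.

\section{Fibers and universal matrices}\label{sec:main}

\subsection{Matrices built from a Cohen--Macaulay module}

The following theorem is proved in Section \ref{sec:proof}. It makes no assumption
on $\Bc$ or on the singularities of $U$.

\begin{thm}\label{thm:module}
There is a finitely generated graded $S$-module $G$ such that
\begin{itemize}
\item[(i)] $t$ is a nonzerodivisor on $G$, and $G/(t-1)G\simeq\Gc$;
\item[(ii)] $G$ is Cohen--Macaulay of dimension $N+1$;
\item[(iii)] $G_\mu=0$ for $\mu<0$, and the Castelnuovo--Mumford regularity of $G$
is at most $2n$.
\end{itemize}
\end{thm}

By (i), the sheaf $\widetilde G$ has support $\overline\Lambda$ and degree
$\delta$. By (ii) and (iii), $G$ is free of rank $\delta$ over the polynomial ring
generated by any linear system of parameters, with a basis in degrees between $0$
and $2n$. In particular,
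\begin{equation}\label{eq:rows}
\dim G_\mu\leq\binom{N+\mu}{N}\,\delta .
\end{equation}

\begin{defn}
For $p\in\CC^N$, let $\MM_\mu(p)$ be the matrix, in fixed bases, of the map
$$G_{\mu-1}^{\,N}\to G_\mu,\qquad (g_i)\mapsto\sum_i(x_i+\xi_i-p_it)\,g_i ,$$
and let $C_\mu(p)$ be its cokernel. The entries of $\MM_\mu(p)$ have degree at most
one in $p$; we call such matrices \emph{linear}.
\end{defn}

\subsection{The main results}

We say that commuting matrices $A_1,\dots,A_N$ over $\CC[p]$ \emph{represent the
fibers $r$ times} if, for every $p\in\CC^N$ and every $f\in\CC[x]$,
\begin{equation}\label{eq:represent}
\det\bigl(\lambda-f(A_1(p),\dots,A_N(p))\bigr)
=\prod_{x\in\Fk_p}(\lambda-f(x))^{r\,m_p(x)} .
\end{equation}
For $r=1$ this means that their joint eigenvalues are the points of $\Fk_p$, with
the correct multiplicities.

\begin{thm}\label{thm:commuting}
Assume that $\Bc$ is empty. Then there are integers
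$w_1,\dots,w_\delta\in[0,2n]$ and commuting $\delta\times\delta$ matrices
$A_1,\dots,A_N$ over $\CC[p]$ that represent the fibers once and satisfy
\begin{equation}\label{eq:weights}
\deg(A_i)_{jk}\leq w_j-w_k+1 .
\end{equation}
In particular, all entries have degree at most $2n+1$. Conversely, if the fibers
are finite and are represented by matrices that satisfy \eqref{eq:weights} for some
integers $w_j$, then $\Bc$ is empty.
\end{thm}

\begin{proof}
Since $\Bc$ is empty, $t$ and the forms $p_i=x_i+\xi_i$ are a system of parameters
for $G$. Let $b_1,\dots,b_\delta$ be a homogeneous basis of $G$ over $\CC[t,p]$,
with degrees $w_j\in[0,2n]$. Write $x_ib_j=\sum_k(A_i)_{jk}\,b_k$. The entry
$(A_i)_{jk}$ is a form of degree $w_j-w_k+1$ in $(t,p)$, and the $A_i$ commute. Now
set $t=1$ and fix $p$. The $b_j$ become a basis of $\Gc/(x+\xi-p)\Gc$, and $A_i(p)$
describes multiplication by $x_i$. This module is the direct sum of its
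localizations at the points $a\in\Fk_p$, and $f-f(a)$ is nilpotent on the summand
at $a$. This proves \eqref{eq:represent}.

For the converse, let $R=1+\|p\|$. The matrix $A_i(p)$ is conjugate to the matrix
with entries $R^{w_k-w_j}A_i(p)_{jk}$, and these are $O(R)$. So its eigenvalues are
$O(R)$, and Lemma \ref{lem:base}(a) applies.
\end{proof}

\begin{exmp}
Finiteness of $\Psi$ alone does not give a bound in terms of $n$. Let $U=\CC$ and
$N=2$, with $\phi_1+\mathbf i\phi_2=s^m$ and $\phi_1-\mathbf i\phi_2=s$. Put
$a=p_1+\mathbf ip_2$ and $b=p_1-\mathbf ip_2$. Then $D_p=(s^m-a)(s-b)$ always has
$m$ critical points, counted with multiplicity. For $a=0$, one of them is
$s=mb/(m+1)$, whose image grows like $\|p\|^m$. So any polynomial matrices that
represent the fibers have degree at least $m$.
\end{exmp}

For a smooth subvariety with empty base locus, the ED polynomial is
$$E(p,r)=\prod_{x\in\Fk_p}\bigl(r^2-(x-p)\cdot(x-p)\bigr)^{m_p(x)} .$$
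For fixed $r$ it defines the offset of $X$ at distance $r$; see \cite{OS}.

\begin{cor}
For such a subvariety, $E(p,r)=\det(r^2-A(p))$, where $A$ has size $\delta$ and
entries of degree at most $2n+2$. The least size of a matrix that is linear in
$(p,r)$ and has determinant $E$ lies between $2\delta$ and
$\binom{N+2n+2}{N+1}\delta$.
\end{cor}

\begin{proof}
Take $A=\sum(A_i-p_i)^2$ and use \eqref{eq:represent} and \eqref{eq:weights}. The
lower bound is the degree of $E$ in $r$. For the upper bound, introduce an unknown
$v_m\in\CC^\delta$ for each monomial $m$ in $(p,r)$ of degree at most $2n+1$. For
each $m\neq1$, choose a variable $z$ dividing $m$ and impose $v_m=zv_{m/z}$. These
equations are unitriangular in the $v_m$ with $m\ne1$, and they force $v_m=mv_1$.
Then write $(r^2-A)v_1=0$ as $\delta$ equations in the $v_m$ with linear
coefficients. The resulting square system has Schur complement $r^2-A$.
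\end{proof}

We now allow an arbitrary base locus. Multiplication by a linear form of $S$
induces a map $C_\mu(p)\to C_{\mu+1}(p)$.

\begin{thm}\label{thm:linear}
Let $\mu\geq2n$, let $p\in\CC^N$, and let $\ell$ be a linear form in $x$.
\begin{itemize}
\item[(a)] A point $a\in\CC^N$ belongs to $\Fk_p$ if and only if
$\sum_i(x_i-a_it)\,C_\mu(p)\neq C_{\mu+1}(p)$.
\item[(b)] If $a$ is an isolated point of $\Fk_p$, then the rank of the pencil
$\ell-\lambda t:C_\mu(p)\to C_{\mu+1}(p)$ at $\lambda=\ell(a)$ is smaller than its
generic rank.
\item[(c)] If $\Bc$ and $\Fk_p$ are finite, then $\MM_\mu(p)$ has corank $\delta$.
If moreover $\ell$ is general, the determinant of the pencil is a nonzero constant
times $\prod_{a\in\Fk_p}(\lambda-\ell(a))^{m_p(a)}$.
\end{itemize}
\end{thm}

\begin{proof}
(a) The module $G/(x-at,\ \xi-(p-a)t)G$ is a graded $\CC[t]$-module. It has
generators in degrees at most $2n$ and relations in degrees at most $2n+1$. Its
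torsion therefore lies in degrees at most $2n$. So its component of degree $\mu+1$
is isomorphic to its fiber at $t=1$, which is the fiber of $\Gc$ at $(a,p-a)$.

(b) Let $\mathcal K$ be the Koszul complex of the $N$ forms $x_i+\xi_i-p_it$ on the
sheaf $\widetilde G$. By Theorem \ref{thm:module}, $H^0(\widetilde G(k))=G_k$ for
all $k$, and $\widetilde G(k)$ has no higher cohomology for $k\geq2n-N$. Hence
$C_\mu(p)=\mathbb H^0(\PP^{2N},\mathcal K(\mu))$ for $\mu\geq2n$. The homology of
$\mathcal K$ is supported on $\Fk_p\cup\Bc$. In the derived category, $\mathcal K$
is thus the direct sum of its parts supported on the connected components of this
set, compatibly with multiplication by linear forms. At an isolated point the $N$
forms are a regular sequence on $\widetilde G$, because this sheaf is
Cohen--Macaulay. So the pencil has a square direct summand for each isolated point
$a\in\Fk_p$, of size $m_p(a)$ and with determinant
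$(\ell(a)-\lambda)^{m_p(a)}$. The rank of the complementary summand cannot
increase under specialization.

(c) All points of $\Fk_p\cup\Bc$ are now isolated, and the local lengths add up to
$\deg G=\delta$. At a point of $\Bc$ we have $x\neq0$, so a general $\ell$ is
invertible there, while $t/\ell$ is nilpotent. The corresponding summand has a
nonzero constant determinant.
\end{proof}

By Lemma \ref{lem:base}(c), the set $\Bc$ is finite for every surface in $\CC^3$
whose closure does not contain the absolute conic. So (c) applies to all finite
fibers of all such surfaces, rational or not. In any case, (b) produces finitely
many candidates for the isolated projections, and (a) decides which candidates lie
in the fiber. By \eqref{eq:rows}, the matrices for $\mu=2n$ and $2n+1$ have
$O(\delta)$ rows and columns when $N$ is fixed.

\medskip

For the last main result, let $\Sigma$ be $\PP^1\times\PP^1$ or $\PP^2$, and let
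$F_0\neq0,F_1,\dots,F_N$ be sections of an ample line bundle $L$ without common
zero. Let $D$ be the reduced curve $\{F_0=0\}$. Then $\phi=(F_1/F_0,\dots,F_N/F_0)$
is finite on $U=\Sigma\setminus D$. The four classes of \cite{BBCY} are obtained
by taking $N=3$, with $F_0$ general (rational surfaces) or equal to $1$ on the
standard affine chart (polynomial surfaces).

\begin{thm}\label{thm:surfaces}
Assume that $D$ has normal crossings and that $\Bc$ is empty. These hypotheses hold
for a general member of each of the four classes. Then there are commuting linear
matrices, defined over the field of coefficients of the $F_i$, that
\begin{itemize}
\item have size $\delta$ and represent the fibers once, if $\Sigma=\PP^1\times\PP^1$;
\item have size $2\delta$ and represent the fibers twice, if $\Sigma=\PP^2$.
\end{itemize}
Moreover, $\delta=c_2(\Omega^1_\Sigma(\log D)\otimes L^2)$.
\end{thm}

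The proof is given in \S\ref{subsec:surfaces}.

\section{Vanishing of some Koszul homology modules}\label{sec:proof}

This section proves Theorem \ref{thm:module}. We shrink $M$ toward the origin by
homotheties, bound the Betti numbers of the limit, and lift the bound to the whole
family.

\subsection{Some preliminaries on Hodge modules}

All Hodge modules are algebraic, and we identify them with their modules of global
sections. We use left modules, but we index $F$ as for the associated right
modules, following Saito. Thus the filtration of the constant Hodge module
$\QQ^H[n]$ on a smooth $n$-fold starts at $F_{-n}$, and Tate twists satisfy
$F_k(H(m))=F_{k-m}H$. We use four published results.

\smallskip
\noindent\textbf{(H1)} If $H\neq0$ is a mixed Hodge module on $\CC^N$, then
$\gr^FH$ is a finitely generated Cohen--Macaulay $\CC[x,\xi]$-module of dimension
$N$ \cite[Lemme 5.1.13]{Sa88}. The mixed case follows from the pure case through
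the weight filtration.

\smallskip
\noindent\textbf{(H2)} The complex $\gr^F_k\DR H$ is the part of degree $k$ of the
Koszul complex of $\xi_1,\dots,\xi_N$ on $\gr^FH$. It is Grothendieck dual to
$\gr^F_{-k}\DR(\DD H)$, where $\DD H$ is the dual Hodge module
\cite[\S2.4]{Sa88}. In particular, if $F_{-1}\DD H=0$, then it is exact for $k>0$.

\smallskip
\noindent\textbf{(H3)} Let $\Mc$ be a polarizable Hodge module of weight $n+1$ on
$\CC^N\times\CC_t$. Let $V^\alpha$, $\alpha\in\QQ$, be its decreasing
Kashiwara--Malgrange filtration along $t=0$, indexed so that
$t\partial_t-\alpha+1$ is nilpotent on $\gr_V^\alpha\Mc$. For $\alpha>0$,
multiplication by $t$ is a bijection $F_kV^\alpha\to F_kV^{\alpha+1}$
\cite[\S3.2]{Sa88}. The module of nearby cycles
$$\psi\Mc=\bigoplus_{0<\alpha\leq1}\gr_V^\alpha\Mc,$$
with $F_k$ induced by $F_{k-1}\Mc$, is a mixed Hodge module on $\CC^N$. One has
$\DD\psi\Mc\simeq(\psi\DD\Mc)(-1)$ \cite[Proposition 2.6]{Sa90}. Since
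$\DD\Mc\simeq\Mc(n+1)$, this gives $\DD\psi\Mc\simeq(\psi\Mc)(n)$.

\smallskip
\noindent\textbf{(H4)} Let $H$ be a mixed Hodge module on $\CC^N$ that is the
direct sum, compatibly with $F$, of the generalized eigenspaces $H^\chi$ of
$\sum_i\partial_ix_i$. Put $E^\chi=\gr^FH^\chi$. Then the Koszul complexes
\begin{align*}
&0\to E^\chi\xrightarrow{\ x\ }(E^{\chi+1})^N\to\cdots\to E^{\chi+N}\to0
&&\text{for }\chi>0,\\
&0\to E^{\chi+N}\xrightarrow{\ \xi\ }(E^{\chi+N-1})^N\to\cdots\to E^{\chi}\to0
&&\text{for }\chi<0
\end{align*}
are exact. This is \cite[Theorem 1.1]{CD} for the $V$-filtration along the origin,
which is here $V^\chi H=\bigoplus_{\chi'\geq\chi}H^{\chi'}$.

\smallskip

These facts confine the Betti numbers to a rectangle.

\begin{prop}\label{prop:rectangle}
Let $H$ be as in \textup{(H4)}, and assume that $F_{-n-1}H=0$ and
$\DD H\simeq H(n)$. Give $\gr^F_{j-n}H^\chi$ the bidegree $(\chi,j)$, so that $x_i$
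and $\xi_i$ have bidegrees $(1,0)$ and $(-1,1)$. Then, for all $i$, the module
$\Tor_i^{\CC[x,\xi]}(\gr^FH,\CC)$ is concentrated in the bidegrees with
$$0\leq\chi\leq N,\qquad 0\leq j\leq n .$$
\end{prop}

\begin{proof}
Let $E=\gr^FH$, and grade all Koszul complexes so that their differentials have
degree zero. By (H4), the complex $K(x;E)$ is exact in the bidegrees with $\chi>N$,
and $K(\xi;E)$ is exact in those with $\chi<0$. We have
$F_{-1}\DD H=F_{-n-1}H=0$. So by (H2), $K(\xi;E)$ is also exact in the bidegrees
with $j>n$.

The Tor modules are the homology of $K(x,\xi;E)$, which is the total complex of a
bounded double complex. In bidegree $(\chi,j)$, its rows are sums of copies of the
complexes $K(x;E)_{(\chi+b,\,j-b)}$ with $b\geq0$. They are exact if $\chi>N$. Its
columns are sums of copies of the complexes $K(\xi;E)_{(\chi-a,\,j)}$ with
$a\geq0$. They are exact if $\chi<0$ or $j>n$. Finally, all terms vanish if $j<0$.
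\end{proof}

\subsection{Proof of Theorem \ref{thm:module}}

As $\phi$ is finite, $M$ is a polarizable Hodge module of weight $n$. By the
decomposition theorem, it is a summand of the degree zero direct image of
$\QQ^H[n]$ from a resolution of $U$. Hence $F_{-n-1}M=0$.

\smallskip
\noindent\emph{The family.}
Pull $M$ back by the smooth map $\CC^N\times\CC^*\to\CC^N$, $(y,t)\mapsto y/t$.
After the usual shift, this gives a polarizable Hodge module of weight $n+1$. Its
underlying module is $M[t,t^{-1}]$, its filtration is
$F_{k-1}=(F_kM)[t,t^{-1}]$, and
\begin{equation}\label{eq:action}
y_i(mt^e)=(x_im)t^{e+1},\quad
\partial_{y_i}(mt^e)=(\partial_im)t^{e-1},\quad
\Bigl(t\partial_t+\sum_i\partial_{y_i}y_i\Bigr)(mt^e)=(e+N)\,mt^e .
\end{equation}
We give $Mt^e$ the degree $c=e+N$.

Let $\Mc\subset M[t,t^{-1}]$ be the minimal extension to $\CC^N\times\CC$, and let
$V^\alpha$ be as in (H3). Each $V^\alpha$ is stable under $t$, $y_i$,
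$\partial_{y_i}$ and $t\partial_t$. By \eqref{eq:action} it is therefore graded by
$c$. We have $V^{>0}[t^{-1}]=M[t,t^{-1}]$, and the bijections in (H3) give
$$P_k:=V^{>0}\cap F_{k-1}\Mc=V^{>0}\cap(F_kM)[t,t^{-1}] .$$
Each $P_k$ is a graded submodule of the finitely generated $\CC[t,y]$-module
$F_{k-1}\Mc$, so its degrees $c$ are bounded below.

\smallskip
\noindent\emph{The module.}
Define
$$G=\bigoplus_{j\geq0}P_{j-n}/P_{j-n-1} .$$
We make $G$ an $S$-module by letting $x_i$ act as $y_i$ and $\xi_i$ as the symbol
of $\partial_{y_i}$. It is bigraded by $(c,j)$, and the variables $t$, $x_i$,
$\xi_i$ have bidegrees $(1,0)$, $(1,0)$, $(-1,1)$. The \emph{total degree}
$c+2j$ therefore makes $G$ a graded module over the standard graded ring $S$.

By the second description of $P_k$, the module $G$ embeds in $\Gc[t,t^{-1}]$, and
$G[t^{-1}]=\Gc[t,t^{-1}]$. On setting $t=1$ in \eqref{eq:action}, we recover the
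given action of $\CC[x,\xi]$ on $\Gc$. This proves (i).

\smallskip
\noindent\emph{The fiber at infinity.}
Let $H=\psi\Mc$. Its filtration $F_k$ is induced by $P_k$, so $F_{-n-1}H=0$. By
(H3), $\DD H\simeq H(n)$. By \eqref{eq:action}, on the part of degree $c$ of
$\gr_V^\alpha\Mc$ the operator $\sum\partial_{y_i}y_i$ has the single generalized
eigenvalue
$$\chi=c+1-\alpha .$$
So $H$ satisfies the hypotheses of Proposition \ref{prop:rectangle}, and
$c=\lfloor\chi\rfloor$ because $0<\alpha\leq1$.

By (H3), $tP_k=P_k\cap V^{>1}$, so that $G/tG=\gr^F(V^{>0}/V^{>1})$. This module has
a finite bigraded filtration whose quotients are the summands
$\gr^F\gr_V^\alpha\Mc$ of $\gr^FH$. By (H1), it is finitely generated and
Cohen--Macaulay of dimension $N$. By Proposition \ref{prop:rectangle} and the long
exact sequences of Tor, its Betti numbers over $\CC[x,\xi]$ lie in the bidegrees
with $0\leq c\leq N$ and $0\leq j\leq n$. Their total degrees therefore lie in
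$[0,N+2n]$.

\smallskip
\noindent\emph{Conclusion.}
Multiplication by $t$ preserves $j$ and raises $c$, and for each $j$ the degrees
$c$ in $G$ are bounded below. So bihomogeneous lifts of generators of $G/tG$
generate $G$. Since $t$ is a nonzerodivisor, $G$ is Cohen--Macaulay of dimension
$N+1$, and it has the same graded Betti numbers as $G/tG$. In particular, its
generators have nonnegative degrees. The regularity of a Cohen--Macaulay module of
codimension $N$ is the largest degree of its $N$th Tor module, minus $N$. Hence
$\reg G\leq(N+2n)-N=2n$.
\hfill$\qed$

\section{Commuting matrices with linear entries}\label{sec:lin}

Commuting linear matrices correspond to Cohen--Macaulay modules on
$\overline\Lambda$ with a basis over $\CC[t,p]$ in a single degree, that is, to
Ulrich modules \cite{ES}. We construct them for surfaces, and then exhibit an
obstruction in higher dimension.

\subsection{Proof of Theorem \ref{thm:surfaces}}\label{subsec:surfaces}

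Let $\Qc=\Omega^1_\Sigma(\log D)\otimes L$. The forms
$$\theta_i=F_0\,d\phi_i=dF_i-F_i\,\frac{dF_0}{F_0}$$
are sections of $\Qc$, and they define a map $\theta:\Oc^N\to\Qc$. Along a branch
of $D$ on which $F_0$ vanishes to order $m$, the residue of $\theta_i$ is $-mF_i$.
So $\theta$ has rank at least one at every point of $D$. Near a general point of a
component of $D$, trivialize $L$ so that some $F_j$ equals $1$. Then
$\theta_j=-dF_0/F_0$ and $\theta_i-F_i\theta_j=dF_i$. Since $L$ is ample, some
$F_i$ is nonconstant on the component, so $\theta$ has rank two there. Together
with the proof of Lemma \ref{lem:smooth}, this shows that the locus in $\Sigma$
where $\theta$ has rank $r$ has dimension at most $r$.

\smallskip
\noindent\emph{A compactification of $Z$.}
Let $\rho:P\to\Sigma$ be the $\PP^N$-bundle with
$\rho_*\Oc_P(1)=L\oplus\Oc^N$. Denote the corresponding coordinates by
$\tau\in H^0(\rho^*L^{-1}(1))$ and $\xi_i\in H^0(\Oc_P(1))$. The sections
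$t=\tau F_0$, $x_i=\tau F_i$ and $\xi_i$ define a morphism $P\to\PP^{2N}$. Let
$Y\subset P$ be the zero scheme of the section $\sum\xi_i\theta_i$ of
$\rho^*\Qc(1)$. Its components have dimension at least $N$, and
$Y\cap\{t\neq0\}=Z$.

Above a point where $\theta$ has rank $r$, the fiber of $Y$ is $\PP^{N-r}$, and
that of $Y\cap\{\tau=0\}$ is $\PP^{N-r-1}$. By the rank estimates above, both
$Y\cap\{\tau=0\}$ and $Y\cap\rho^{-1}(D)$ have dimension at most $N-1$. So $Z$ is
dense in $Y$, the image of $Y$ in $\PP^{2N}$ is $\overline\Lambda$, and the Koszul
complex
\begin{equation}\label{eq:koszul}
0\to\rho^*(\det\Qc^\vee)(-2)\to\rho^*\Qc^\vee(-1)\to\Oc_P\to\Oc_Y\to0
\end{equation}
is exact.

It follows that $\Bc$ is empty if and only if $t$ and $x+\xi$ have no common zero
on $Y$. In each of the four classes, the schemes $Y$ form a proper family over a
dense open set of coefficients, on which the $F_i$ have no common zero and $D$ has
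normal crossings. So the condition is open there, and it is not vacuous by Lemma
\ref{lem:base}(b). This proves the claim about general members.

From now on $\Bc$ is empty. Then $\pi=(t:x+\xi):Y\to\PP^N$ is a morphism, and
$\pi^*\Oc(1)=\Oc_Y(1)$. Above $\CC^N$ it restricts to the finite map $Z\to\CC^N$, of
degree $\delta$. If $h=c_1(\Oc_P(1))$, then $\rho_*h^{N+k}=c_1(L)^k$ for $k\geq0$.
Hence
$$\delta=h^N\cdot c_2(\rho^*\Qc(1))
=c_2(\Qc)+c_1(\Qc)c_1(L)+c_1(L)^2=c_2(\Qc\otimes L).$$

\smallskip
\noindent\emph{A sheaf with trivial direct image.}
Put $T=\det\Qc\otimes L$. We choose a vector bundle $\Fc$ on $\Sigma$ such that
\begin{equation}\label{eq:acyclic}
H^\bullet(\Sigma,\Fc)=H^\bullet(\Sigma,\Fc\otimes T^{-1})=0 .
\end{equation}
On $\PP^1\times\PP^1$, write $T=\Oc(a_1,a_2)$ and take $\Fc=\Oc(a_1-1,-1)$. Both
bundles in \eqref{eq:acyclic} have a factor $\Oc_{\PP^1}(-1)$, so they have no
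cohomology. On $\PP^2$, write $T=\Oc(a)$ and take $\Fc=\kappa_*\Oc(a-1,-1)$, where
$\kappa:\PP^1\times\PP^1\to\PP^2$ is the quotient by the exchange of factors. This
bundle has rank two, and \eqref{eq:acyclic} holds because $\kappa^*T=\Oc(a,a)$.

Let $\Uc=\rho^*\Fc\otimes\Oc_Y(1)$. We claim that $H^\bullet(Y,\Uc(-i))=0$ for
$1\leq i\leq N$. By \eqref{eq:koszul}, the sheaf $\Uc(-i)$ is resolved by the
bundles $\rho^*(\Fc\otimes\wedge^j\Qc^\vee)(1-i-j)$, $j=0,1,2$. Those with
$-N\leq1-i-j\leq-1$ have no cohomology on the fibers of $\rho$. Two cases remain.
For $(i,j)=(1,0)$ the derived direct image is $\Fc$, and for $(i,j)=(N,2)$ it is
$\Fc\otimes T^{-1}[-N]$. So the claim follows from \eqref{eq:acyclic}.

Consequently, the cone of the evaluation map
$R\Gamma(Y,\Uc)\otimes\Oc_{\PP^N}\to R\pi_*\Uc$ has no cohomology after twisting
by any of $\Oc,\Oc(-1),\dots,\Oc(-N)$. By Beilinson's theorem \cite{Be} the cone is
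zero. Hence
$$\pi_*\Uc=H^0(Y,\Uc)\otimes\Oc_{\PP^N},\qquad
H^0(Y,\Uc(1))=H^0(Y,\Uc)\otimes\CC[t,p]_1 .$$
The first equality says that a basis of $H^0(Y,\Uc)$ is a basis of
$\Gamma(Z,\rho^*\Fc)$ over $\CC[p]$. The second says that multiplication by $x_i$
has a linear matrix in this basis. The fiber of this module at $p$ is the
restriction of $\Fc$ to the critical scheme of $D_p$. As in the proof of Theorem
\ref{thm:commuting}, the matrices therefore represent the fibers
$\operatorname{rank}\Fc$ times. All the objects are defined over the field of
coefficients of the $F_i$.
\hfill$\qed$

\subsection{An obstruction in higher dimension}

\begin{prop}\label{prop:ellipsoid}
Let $X=\{\sum a_ix_i^2=1\}\subset\CC^N$, where the $a_i$ are distinct and nonzero
and $N\geq4$. Then $\Bc$ is empty and $\delta=2N$, but no commuting linear matrices
represent the fibers once.
\end{prop}

\begin{proof}
On $\overline\Lambda$, the vectors $(a_ix_i)_i$ and $\xi$ are proportional and
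$\sum a_ix_i^2=t^2$. At a base point, the first condition puts $x$ on a coordinate
axis, and the second then gives $x=0$. So $\Bc$ is empty. The projections of a
general $p$ are given by the $2N$ roots of $\sum a_ip_i^2/(1+sa_i)^2=1$.

Suppose that linear matrices $A_i$ exist. Homogenize them, and let $x_i$ and
$\xi_i$ act on $\CC[t,p]^{2N}$ as $A_i$ and $p_i-A_i$. The matrices are
simultaneously diagonalizable at a general point, so the ideal of
$\overline\Lambda$ annihilates this module. Forgetting the action of $t$, we obtain
an Ulrich module of degree $2N$ on the Segre variety $\PP^1\times\PP^{N-1}$,
parameterized by $x_i=\alpha z_i$ and $\xi_i=\beta a_iz_i$. This variety is smooth
of degree $N$, so the associated sheaf $\Vc$ is an Ulrich bundle of rank two.
Multiplication by $t$ is a map $\Vc\to\Vc(1,1)$ with square $\alpha^2Q$, where
$Q=\sum a_iz_i^2$. Since $Q$ is not a square, this map has trace zero.

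By the classification in \cite[\S3]{AHMP}, for $N\geq4$ an Ulrich bundle of rank two
on $\PP^1\times\PP^{N-1}$ is $\Oc(0,1)^2$, or $\Oc(N-1,0)^2$, or an extension
$$0\to\Oc(0,1)\to\Vc\to\Oc(N-1,0)\to0 .$$
Such an extension splits above each affine chart of $\PP^1$. There we can write
$t=\left(\begin{smallmatrix}l&c\\ b&-l\end{smallmatrix}\right)$, with $l$ linear
in $z$ and
$$l^2+bc=\alpha^2Q .$$
In the first two cases $b$ and $c$ are linear in $z$, so $Q$ has rank at most three,
which is false. In the third case $b$ is the induced map $\Oc(0,1)\to\Oc(N,1)$, a
binary form of degree $N$. It has no zero with $\alpha\neq0$, since $Q$ is not a
square. So $b$ is a multiple of $\alpha^N$. On the chart $\beta=1$ we then have
$l^2\equiv\alpha^2Q$ modulo $\alpha^3$. Hence $\alpha$ divides $l$ and $Q$ is a
square, a contradiction.
\end{proof}

\section{Computing orthogonal projections onto a tensor-product surface}
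\label{sec:comp}

We make no claim about the cost of constructing the matrices of Theorems
\ref{thm:commuting} and \ref{thm:linear} in general. For tensor-product surfaces in
$\CC^3$, the matrices of Theorem \ref{thm:surfaces} can be written down directly.

\subsection{Size of the matrices}

For general rational and polynomial surfaces of bidegree $(d_1,d_2)$, the formula
for $\delta$ gives
$$14d_1d_2-6(d_1+d_2)+4\qquad\text{and}\qquad 8d_1d_2-2(d_1+d_2)+1 .$$
These are the ED degrees listed in \cite{BBCY}. Table \ref{tab:sizes} compares the
two constructions. Both give matrices that are linear in $p$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cc|cc|}
\hline
 & \multicolumn{2}{c|}{polynomial} & \multicolumn{2}{c|}{rational}\\
bidegree & \cite{BBCY} & Theorem \ref{thm:surfaces}
 & \cite{BBCY} & Theorem \ref{thm:surfaces}\\
\hline
$(1,1)$ & $9\times5$ & $5\times5$ & $9\times4$ & $6\times6$\\
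$(2,2)$ & $72\times59$ & $25\times25$ & $120\times108$ & $36\times36$\\
$(2,3)$ & $117\times98$ & $39\times39$ & $204\times188$ & $58\times58$\\
$(3,3)$ & $195\times169$ & $61\times61$ & $357\times340$ & $94\times94$\\
\hline
\end{tabular}
\medskip
\caption{Sizes of the syzygy matrix and of the commuting matrices.}
\label{tab:sizes}
\end{table}

\subsection{Computation of the orthogonal projections}

Let $\phi=(f_1,f_2,f_3)/f_0$, in affine parameters $(u,v)$, be a general rational or
polynomial surface of bidegree $(d_1,d_2)$. The maximal minors of $\theta$ are the
homogenized components of $\Delta=f_0^3\,\partial_u\phi\times\partial_v\phi$. Their
bidegree $(e_1,e_2)$ is $(3d_1-2,3d_2-2)$ in the rational case and $(2d_1-1,2d_2-1)$
in the polynomial case.

For general coefficients, these minors generate the ideal sheaf $\mathcal I$ of a
finite scheme, and $d\phi$ is nowhere zero. Then $Z$ is integral, and it is
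birationally parameterized by $\xi=s\Delta(u,v)$. By \eqref{eq:koszul} and the
Hilbert--Burch theorem, $\rho_*\Oc_Y(1)=L\oplus\mathcal I(e_1,e_2)$. Since
$\Fc=\Oc(e_1+d_1-1,-1)$, we get
$$H^0(Y,\Uc)=H^0\bigl(\Oc(e_1+2d_1-1,\,d_2-1)\bigr)\oplus
H^0\bigl(\mathcal I(2e_1+d_1-1,\,e_2-1)\bigr).$$
This leads to the following procedure, in which only the last step depends on $p$.

\medskip
\noindent\textbf{Step 1.} Form the column vector $b$ with entries $g/f_0$ and $sh$,
where $g$ and $h$ run through dehomogenized bases of the two summands. For a
rational bicubic, these have dimensions $39$ and $55$.

\smallskip
\noindent\textbf{Step 2.} For $i=1,2,3$, find constant matrices $A_{i0},\dots,A_{i3}$
such that
$$\phi_i\,b=\Bigl(A_{i0}+\sum_{l=1}^3(\phi_l+s\Delta_l)A_{il}\Bigr)b$$
identically in $(u,v,s)$. By \S\ref{subsec:surfaces}, this linear system has a
unique solution.

\smallskip
\noindent\textbf{Step 3.} Given $p$, return the joint eigenvalues of the matrices
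$A_i(p)=A_{i0}+\sum_lp_lA_{il}$.

\medskip

Step 3 is valid at every $p$, including the points of the focal surface. It
requires no cokernel computation and no test for ghost solutions.

\begin{exmp}
Take the bilinear surface $\phi=(u,v,uv)$, the running example of \cite{BBCY}. Here
$\Delta=(-v,-u,1)$, so $p=(u-sv,\ v-su,\ uv+s)$, and $b=(1,u,u^2,s,su)^T$. Step 2
gives
$$A_1=\begin{pmatrix}
0&1&0&0&0\\ 0&0&1&0&0\\ p_1&-1&p_1&p_2&p_3\\ 0&0&0&0&1\\ p_3&-p_2&0&-1&0
\end{pmatrix},\qquad
A_2=\begin{pmatrix}
p_2&0&0&0&1\\ p_3&0&0&-1&0\\ 0&p_3&0&0&-1\\ -p_1&1&0&0&0\\ 0&-p_1&1&0&0
\end{pmatrix},$$
$$A_3=A_1A_2=A_2A_1=\begin{pmatrix}
p_3&0&0&-1&0\\ 0&p_3&0&0&-1\\ -p_3&p_2&p_3&1&0\\ 0&-p_1&1&0&0\\ p_1&-1&0&p_2&p_3
\end{pmatrix}.$$
At $p=(0,0,2)$, the characteristic polynomial of $A_1$ is
$\lambda(\lambda^2-1)(\lambda^2+3)$. The real joint eigenvalues are $(0,0,0)$,
$(1,1,1)$ and $(-1,-1,1)$, which are the three projections found in \cite{BBCY}.
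\end{exmp}

\end{document}
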